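\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\ampa}{\textup{AMP.A}}
\newcommand{\deltaAMP}{\delta_{\mathrm{AMP}}}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{A Lyapunov Function for Amplitude Based\\ Approximate Message Passing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit \ampa, the message passing algorithm of Ma, Xu and Maleki for complex phase retrieval. Their main theorem says that its noiseless state evolution $(\alpha_t,\sigma_t^2)$ converges to exact recovery once the sampling ratio $\delta$ exceeds $64/\pi^2-4$. We give a short, self-contained proof by showing that the polynomial $|\alpha|^2(2-|\alpha|^2-16\sigma^2/\pi^2)$ never decreases after the first iteration. The proof has two further features: (i) it needs only three scalar estimates, none of which involves $\delta$; (ii) it also covers the critical value $\delta=64/\pi^2-4$ and a larger set of initial states.
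\end{abstract}

\section{Motivation}

In noiseless phase retrieval, an unknown vector $\bm{x}_*\in\mathbb{C}^n$ is observed through the magnitudes
\[
y_a=|(\bm{A}\bm{x}_*)_a|,\qquad a=1,\dots,m,
\]
where $\bm{A}$ has independent $\mathcal{CN}(0,1/m)$ entries. Convex methods such as PhaseLift \cite{CSV} and non-convex methods such as Wirtinger flow \cite{CLS} recover $\bm{x}_*$ up to a global phase, but their standard guarantees leave the constant in the sample size unspecified. Ma, Xu and Maleki \cite{MXM,MXMlong} obtained an exact constant for \ampa, an algorithm in the generalized approximate message passing family \cite{Rangan,JM}. As $m,n\to\infty$ with $m/n\to\delta$, this algorithm is described by a two-dimensional recursion, its state evolution (SE). The main result of \cite{MXM}, Theorem~2 there, is that the SE converges to exact recovery whenever
\[
\delta>\deltaAMP\triangleq\frac{64}{\pi^2}-4\approx2.48 .
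\]

The proof, given in \cite[Section~4.3]{MXMlong}, is a phase-plane analysis. It studies the curves on which each coordinate is stationary, compares them through inequalities for elliptic integrals, and follows the iterates across several regions of the plane. We know of no other proof. Two questions suggest themselves.
\begin{enumerate}
\item[Q.1] Is there one explicit quantity that measures the progress of the SE, so that no decomposition into regions is needed?
\item[Q.2] What happens at $\delta=\deltaAMP$?
\end{enumerate}
We answer Q.1 with a quadratic polynomial in $|\alpha|^2$ and $\sigma^2$. The same computation shows that recovery persists at the threshold, which answers Q.2.

The recursion, the threshold and the use of elliptic integrals in this problem are all due to \cite{MXM,MXMlong}; we use none of their lemmas. Lyapunov's method is classical, as are the series expansions below and the technique of bounding elliptic integrals through the signs of Taylor coefficients (see the survey \cite{AVV}). Our contribution is the choice of Lyapunov function and the estimates that make it work. Low-dimensional recursions for other phase retrieval algorithms are analyzed in \cite{CPT}, for alternating minimization among others, and in \cite{CSX}, for real-valued Bayes-optimal AMP. Those recursions differ from the one treated here.

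\section{\ampa\ and its state evolution}

With $g(p,y)=yp/|p|-p$ acting entrywise, \ampa\ is the iteration
\[
\bm{p}^t=\bm{A}\bm{x}^t-\frac{2}{\delta}\,g(\bm{p}^{t-1},\bm{y}),\qquad
\bm{x}^{t+1}=2\Big(1-\frac1m\sum_{a=1}^m\frac{y_a}{2|p_a^t|}\Big)\bm{x}^t+2\bm{A}^{\mathrm H}g(\bm{p}^t,\bm{y}).
\]
Normalize $\|\bm{x}_*\|^2/n\to1$. The SE tracks the coefficient $\alpha_t$ of $\bm{x}_*$ in $\bm{x}^t$ and the variance $\sigma_t^2$ of the remainder.

\begin{definition}[noiseless SE \cite{MXM}]\label{def:SE}
Given $\alpha_0\in\mathbb{C}\setminus\{0\}$ and $\sigma_0^2\ge0$, define for $t\ge0$
\begin{align*}
\alpha_{t+1}&=\int_0^{\pi/2}\frac{\alpha_t\sin^2\theta}{(|\alpha_t|^2\sin^2\theta+\sigma_t^2)^{1/2}}\dd\theta,\\
\sigma_{t+1}^2&=\frac4\delta\left(|\alpha_t|^2+\sigma_t^2+1-\int_0^{\pi/2}\frac{2|\alpha_t|^2\sin^2\theta+\sigma_t^2}{(|\alpha_t|^2\sin^2\theta+\sigma_t^2)^{1/2}}\dd\theta\right).
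\end{align*}
\end{definition}

Theorem~1 of \cite{MXM} identifies $(1-|\alpha_t|)^2+\sigma_t^2$ with the limiting mean square error of a smoothed version of the algorithm. That result explains the interest of the recursion. It plays no role below, since the convergence theorem concerns Definition~\ref{def:SE} alone.

\section{Main results for the SE}

\begin{theorem}[global convergence]\label{thm:main}
Let $\delta\ge\deltaAMP$. If $\alpha_0\ne0$ and $|\alpha_0|^2+\frac{16}{\pi^2}\sigma_0^2\le4$, then
\[
\lim_{t\to\infty}|\alpha_t|=1\qquad\text{and}\qquad\lim_{t\to\infty}\sigma_t^2=0 .
\]
In particular, this holds whenever $0<|\alpha_0|\le1$ and $\sigma_0^2\le1$.
\end{theorem}

\begin{theorem}[failure below the threshold]\label{thm:below}
Let $0<\delta<\deltaAMP$. If $\sigma_0^2>0$ and $|\alpha_0|/\sigma_0$ is positive and sufficiently small, then $\alpha_t\to0$.
\end{theorem}

We add two comments.
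\begin{enumerate}
\item The last sentence of Theorem~\ref{thm:main}, for $\delta>\deltaAMP$, is exactly Theorem~2 of \cite{MXM}. It follows from the first part because $1+16/\pi^2<4$.
\item The loss of global convergence below $\deltaAMP$ is already described in \cite{MXM,MXMlong}. We include Theorem~\ref{thm:below} because it takes a few lines and shows that the range of $\delta$ in Theorem~\ref{thm:main} is exact.
\end{enumerate}

\section{Proofs of the main results}

Throughout, we write
\[
k=\frac{\pi^2}{16},\qquad \ell=1-k,\qquad \lambda=\frac{\deltaAMP}{\delta},\qquad\text{so that}\quad\frac4\delta=\frac{\lambda k}{\ell}.
\]
The only numerical input is $0.616<k<0.617$, that is, $0.383<\ell<0.384$.

\subsection{Polar form and plan of the proof}

For $z\in[0,1]$, define
\[
G(z)=\int_0^{\pi/2}\frac{\cos^2\theta}{\sqrt{1-z\sin^2\theta}}\dd\theta,\qquad
F(z)=\frac12\int_0^{\pi/2}\frac{2z\cos^2\theta+1-z}{\sqrt{1-z\sin^2\theta}}\dd\theta,\qquad
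\nu(z)=\sqrt{\frac{k}{1-\ell z}} .
\]
The integrands are bounded, so all three functions are continuous on $[0,1]$. Each equals $\pi/4=\sqrt k$ at $z=0$ and $1$ at $z=1$. For $z<1$ we also set
\[
D(z)=\frac{1-F(z)^2}{\ell(1-z)} ;
\]
we will see that $D$ extends continuously to $z=1$.

To a state $(\alpha,\sigma^2)$ with $\alpha\neq0$, attach the quantities
\[
a=|\alpha|,\qquad r^2=a^2+\sigma^2,\qquad z=\frac{a^2}{r^2},\qquad
\omega^2=a^2+\frac{\sigma^2}{k},\qquad L=a^2(2-\omega^2),
\]
with $r,\omega>0$. Here $L$ is the Lyapunov function. From now on $F,G,\nu,D$ are evaluated at $z$, and a subscript $+$ refers to the next state. Note that
\begin{equation}\label{eq:nu}
\frac1{\nu^2}=z+\frac{1-z}{k},\qquad\text{and hence}\qquad r=\nu\omega .
\end{equation}
After the substitution $\theta\mapsto\pi/2-\theta$, Definition~\ref{def:SE} becomes
\begin{equation}\label{eq:polar}
a_+=\sqrt z\,G,\qquad
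\frac{\sigma_+^2}{k}=\frac\lambda\ell\,(r^2-2rF+1)=\frac\lambda\ell\,(r-F)^2+\lambda(1-z)D .
\end{equation}
In particular, $a$ remains positive.

The following observation, which is only motivation, explains the choice of $L$. Take $\lambda=1$ and replace both $F$ and $G$ by $\nu$. The recursion turns into $a_+=a/\omega$ and $\omega_+^2=1+\nu^2(\omega-1)^2/\ell$, and therefore
\[
L_+-L=a_+^2(\omega-1)^2\big[(\omega+1)^2-\nu^2/\ell\big].
\]
This is nonnegative unless $\omega$ is small, and it vanishes on the ellipse $\omega=1$. Lemma~\ref{lem:scalar} compares $F$ and $G$ with $\nu$. Lemma~\ref{lem:omega} excludes small $\omega$, and Lemma~\ref{lem:L} shows that the true recursion does strictly better than this model on the ellipse, apart from its endpoints.

\subsection{Three estimates for elliptic integrals}

Let $c_i=4^{-i}\binom{2i}{i}$, so that $c_{i+1}/c_i=(2i+1)/(2i+2)$. Recall that $(1-y)^{-1/2}=\sum_i c_iy^i$ and $\int_0^{\pi/2}\sin^{2i}\theta\dd\theta=\frac\pi2c_i$. Termwise integration gives
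\begin{align*}
G&=\frac\pi4\sum_{i\ge0}g_iz^i=\frac\pi4\Big(1+\frac z8+\frac{3z^2}{64}+\frac{25z^3}{1024}+\cdots\Big),& g_i&=\frac{c_i^2}{i+1},\\
F&=zG+\frac\pi4(1-z)\sum_{i\ge0}c_i^2z^i=\frac\pi4\sum_{i\ge0}f_iz^i=\frac\pi4\Big(1+\frac z4+\frac{z^2}{64}+\cdots\Big),& f_i&=\frac{c_i^2}{(2i-1)^2},
\end{align*}
and $\nu=\frac\pi4\sum_ic_i\ell^iz^i$. Since $g_i$, $f_i$ and $c_i\ell^i$ are positive, these three series are valid at $z=1$ too, and $F,G,\nu$ increase from $\pi/4$ to $1$. Comparing coefficients yields, for $z<1$,
\begin{equation}\label{eq:ode}
F'=\frac G4,\qquad F-G=z(1-z)G' .
\end{equation}

\begin{lemma}[scalar estimates]\label{lem:scalar}
For all $z\in[0,1]$,
\[
\textup{(i)}\ \ (F-G)^2\le\frac{z^2(1-z)}{48}\,G^2,\qquad
\textup{(ii)}\ \ 1\le D\le\frac{G^2}{k}-\frac{z^2}{10},\qquad
\textup{(iii)}\ \ \frac{F+G}2\le\nu\le F .
\]
\end{lemma}

\begin{proof}
(i) We may assume $0<z<1$. Differentiating the second identity in \eqref{eq:ode} and using the first gives $(z^2G')'=zG/(4(1-z))$. Since $G$ is increasing, the Cauchy--Schwarz inequality gives
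\[
0\le F-G=\frac{1-z}{4z}\int_0^z\frac{\xi\,G(\xi)}{1-\xi}\dd\xi
\le\frac{(1-z)\,G}{4z}\Big(\frac{z^3}{3}\cdot\frac{z}{1-z}\Big)^{1/2}=z\sqrt{\frac{1-z}{48}}\;G .
\]

(ii) The Taylor coefficients of $F^2=k(1+z/2+\cdots)$ are positive and sum to $1$. Those of $(1-F^2)/(1-z)$ are the tails of this sum, so $D$ has positive coefficients as well. Moreover, using $F'(1^-)=1/4$,
\[
D(0)=1,\qquad D'(0)=1-\frac{k}{2\ell}<\frac15,\qquad D(1)=\frac1{2\ell}<1+\frac15+\frac7{64}.
\]
Bounding $z^i$ by $z^2$ for $i\ge2$, we get
\begin{equation}\label{eq:D}
1\le D\le1+D'(0)\,z(1-z)+(D(1)-1)z^2\le1+\frac z5+\frac{7z^2}{64}.
\end{equation}
Squaring the series of $G$ gives $G^2/k\ge1+\frac14z+\frac7{64}z^2+\frac{31}{512}z^3$. Hence $G^2/k-D\ge(z+z^3)/20\ge z^2/10$.

(iii) By \eqref{eq:D}, $D\le1+\ell z+\ell^2z^2\le1/(1-\ell z)$. Thus $1-F^2\le\ell(1-z)/(1-\ell z)=1-\nu^2$, which is the upper bound.

For the lower bound, write $2\nu-F-G=\frac\pi4\sum_ie_iz^i$ with $e_i=2c_i\ell^i-f_i-g_i$. Setting $z=1$ shows that $\sum_ie_i=0$. We have $e_0=0$, $e_1=\ell-\frac38>0$ and $e_2=\frac34\ell^2-\frac1{16}>0$. For $i\ge3$,
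\[
\frac{f_{i+1}}{f_i}=\Big(\frac{2i-1}{2i+2}\Big)^2\ge\frac{25}{64}>\ell,\qquad
\frac{g_{i+1}}{g_i}=\Big(\frac{2i+1}{2i+2}\Big)^2\,\frac{i+1}{i+2}\ge\frac{49}{80}>\ell,\qquad c_{i+1}<c_i,
\]
so $e_{i+1}\le\ell e_i$. A negative coefficient is therefore followed only by negative ones, and there is an $N$ with $e_i\ge0$ for $i\le N$ and $e_i<0$ for $i>N$. It follows that $\sum_ie_iz^i\ge z^N\sum_ie_i=0$.
\end{proof}

In particular, (iii) gives $G\le\nu\le F$.

\subsection{One step of the SE}

\begin{lemma}[bounds on $\omega$]\label{lem:omega}
If $\lambda\le1$, then $\lambda k\le\omega_+^2\le1+(\omega-1)^2/\ell$.
\end{lemma}

\begin{proof}
Since $G^2\ge k$ and $D\ge1$, \eqref{eq:polar} gives $\omega_+^2\ge kz+\lambda(1-z)\ge\lambda k$. For the upper bound, use $\lambda\le1$, then $G\le\nu\le F$, and finally \eqref{eq:nu}:
\[
\omega_+^2\le z\nu^2+\frac{r^2-2r\nu+1}{\ell}
=z\nu^2+\frac{1-\nu^2}{\ell}+\frac{(r-\nu)^2}{\ell}
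=1+\frac{\nu^2(\omega-1)^2}{\ell}.
\]
As $\nu\le1$, the claim follows.
\end{proof}

\begin{lemma}[Lyapunov inequality]\label{lem:L}
If $\lambda\le1$ and $\omega^2\ge\lambda k$, then
\[
L_+-L\ge\frac{a_+^2\,z^2(1-z)}{960}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:nu} and \eqref{eq:polar}, $a^2=a_+^2\omega^2\nu^2/G^2$ and $a_+^2=G^2/\nu^2-(1-z)G^2/k$. Therefore
\[
\frac{L}{a_+^2}=\frac{\nu^2}{G^2}\big[1-(\omega^2-1)^2\big],\qquad
\frac{L_+}{a_+^2}=2-\frac{G^2}{\nu^2}+(1-z)\Big(\frac{G^2}{k}-\lambda D\Big)-\frac\lambda\ell(r-F)^2 .
\]
Subtracting, and using $\nu(\omega-1)=r-\nu$, we obtain the identity
\begin{equation}\label{eq:identity}
\frac{L_+-L}{a_+^2}=(1-z)\Big(\frac{G^2}{k}-\lambda D\Big)-\Big(\frac\nu G-\frac G\nu\Big)^2
+\left[\frac{(\omega+1)^2}{G^2}(r-\nu)^2-\frac\lambda\ell(r-F)^2\right].
\end{equation}
Put $p=\nu-G$ and $q=F-\nu$. Lemma~\ref{lem:scalar}(iii) says that $0\le q\le p$.

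The first term of \eqref{eq:identity} is at least $z^2(1-z)/10$ by Lemma~\ref{lem:scalar}(ii). In the second term, $0\le\nu/G-G/\nu=p(\nu+G)/(\nu G)\le2p/G$. For the bracket, the hypotheses give $(\omega+1)^2\ge\lambda(1+\sqrt k)^2\ge3.18\,\lambda$. Since $\frac1{3.18}+\frac1{15}<\ell$, the Cauchy--Schwarz inequality applied to $r-F=(r-\nu)-q$ gives
\[
\frac1\ell(r-F)^2\le3.18\,(r-\nu)^2+15q^2 .
\]
As $G\le1$ and $\lambda\le1$, the bracket is at least $-15q^2/G^2$. Finally, $4p^2+15q^2\le\frac{19}4(p+q)^2$, because the difference is $\frac14(p-q)(3p+41q)$. Since $p+q=F-G$, Lemma~\ref{lem:scalar}(i) yields
\[
\frac{L_+-L}{a_+^2}\ge\frac{z^2(1-z)}{10}-\frac{19}{4}\cdot\frac{(F-G)^2}{G^2}
\ge\Big(\frac1{10}-\frac{19}{192}\Big)z^2(1-z)=\frac{z^2(1-z)}{960}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The assumptions are $\lambda\le1$, $a_0>0$ and $\omega_0\le2$. We first show that $L$ becomes positive. For $0\le y\le1$ we have $1+y^2/\ell\le(1+0.91y)^2$, because $1/\ell<1.82+0.91^2$. By Lemma~\ref{lem:omega} and induction,
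\[
\omega_{t+1}\le1+0.91\,|\omega_t-1|\le2\qquad\text{for all }t\ge0 .
\]
If $\omega_t\ge\sqrt2$ held for every $t\ge1$, this would force $\omega_t\to1$, a contradiction. So there is a $T\ge1$ with $\omega_T^2<2$, that is, $\eta\triangleq L_T/2>0$.

By Lemma~\ref{lem:omega}, $\omega_t^2\ge\lambda k$ for all $t\ge1$. Hence Lemma~\ref{lem:L} applies at every such $t$, and $(L_t)_{t\ge1}$ is nondecreasing. For $t\ge T$, \eqref{eq:polar} and $G\le1$ give
\[
z_t\ge a_{t+1}^2\ge L_{t+1}/2\ge\eta .
\]
Since $L_t\le a_t^2(2-a_t^2)\le1$, summing Lemma~\ref{lem:L} over $t\ge T$ gives
\[
\frac{\eta^3}{960}\sum_{t\ge T}(1-z_t)\le1 .
\]
Thus $z_t\to1$. Consequently $|\alpha_{t+1}|=\sqrt{z_t}\,G(z_t)\to1$ and $\sigma_t^2=a_t^2(1-z_t)/z_t\to0$. \qed

\subsection{Proof of Theorem~\ref{thm:below}}

Now $\lambda>1$. By \eqref{eq:polar} and $D\ge1$,
\[
\frac{\sigma_+^2}{a_+^2}\ge\frac{\lambda k(1-z)}{zG^2}=\frac{\lambda k}{G^2}\cdot\frac{\sigma^2}{a^2}.
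\]
Since $G(0)^2=k$, we can choose $z_*\in(0,1)$ with $G(z_*)^2<\lambda k$. If $z_0\le z_*$, then by induction $z_t\le z_*$ for all $t$, and $\sigma_t^2/a_t^2=(1-z_t)/z_t$ grows geometrically. Hence $z_t\to0$ and $|\alpha_{t+1}|\le\sqrt{z_t}\to0$. \qed

\section{Future work}

We have treated only the noiseless complex-valued SE. It would be interesting to adapt $L$ to the real-valued recursion of \cite{MXMlong} and to noisy measurements. For $2<\delta<\deltaAMP$, exact recovery is still locally attracting \cite[Theorem~3]{MXM}. The identity \eqref{eq:identity} holds for every $\delta$, so it may also give explicit inner bounds on the basin of attraction in that range.

\begin{thebibliography}{99}

\bibitem{AVV} G.~D. Anderson, M.~K. Vamanamurthy and M.~Vuorinen. Topics in special functions. arXiv:0712.3856.

\bibitem{CLS} E.~J. Cand\`es, X.~Li and M.~Soltanolkotabi. Phase retrieval via Wirtinger flow: theory and algorithms. \emph{IEEE Trans. Inform. Theory}, 61(4):1985--2007, 2015.

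\bibitem{CSV} E.~J. Cand\`es, T.~Strohmer and V.~Voroninski. PhaseLift: exact and stable signal recovery from magnitude measurements via convex programming. \emph{Comm. Pure Appl. Math.}, 66(8):1241--1274, 2013.

\bibitem{CPT} K.~A. Chandrasekher, A.~Pananjady and C.~Thrampoulidis. Sharp global convergence guarantees for iterative nonconvex optimization: a Gaussian process perspective. arXiv:2109.09859, 2021.

\bibitem{CSX} Y.~Chen, Y.~Shen and X.~Xu. Approximate message passing with random initialization for phase retrieval. arXiv:2608.01654, 2026.

\bibitem{JM} A.~Javanmard and A.~Montanari. State evolution for general approximate message passing algorithms, with applications to spatial coupling. \emph{Information and Inference}, 2(2):115--144, 2013.

\bibitem{MXM} J.~Ma, J.~Xu and A.~Maleki. Approximate message passing for amplitude based optimization. In \emph{Proc. 35th International Conference on Machine Learning}, PMLR 80:3365--3374, 2018. arXiv:1806.03276.

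\bibitem{MXMlong} J.~Ma, J.~Xu and A.~Maleki. Optimization-based AMP for phase retrieval: the impact of initialization and $\ell_2$-regularization. arXiv:1801.01170, 2018.

\bibitem{Rangan} S.~Rangan. Generalized approximate message passing for estimation with random linear mixing. In \emph{Proc. IEEE International Symposium on Information Theory}, 2011.

\end{thebibliography}

\end{document}
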